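\documentclass[10pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\inv}{^{-1}}

\begin{document}
\title{Galois and Cartan Cohomology via Square Roots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\renewcommand{\thefootnote}{}
\footnote{Mathematics Subject Classification: 11E72 (Primary), 20G10, 20G20}}

\section*{Abstract}
Let $\sigma$ be a real form of a complex reductive group $G$, possibly
disconnected, with Cartan involution $\theta$. Adams and Ta\"ibi proved that
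$H^1(\sigma,G)$ and $H^1(\theta,G)$ are canonically isomorphic, using the
Cartan decomposition to compare each of them with the cohomology of a maximal
compact subgroup. We give a direct proof which needs neither the decomposition
nor the comparison. Both sets consist of classes of involutions in a single
group, and we match two involutions when their product is conjugate to
$\sigma\theta$. One square root shows that every involution has a match, and
another shows that the match is unique up to conjugacy.

\section{Introduction}

Let $G$ be a reductive algebraic group over $\C$, possibly disconnected,
identified with its complex points. We use the terminology of \cite{AT}. Thus
the \emph{real forms} of $G$ are its antiholomorphic automorphisms $\sigma$
with $\sigma^2=1$, and a real form is \emph{compact} if its group of fixed
points is compact and meets each component of $G$. A holomorphic automorphism
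$\theta$ is a \emph{Cartan involution} for $\sigma$ if $\theta^2=1$,
$\sigma\theta=\theta\sigma$, and the real form $\sigma\theta$ is compact.

For $\tau=\sigma$ or $\theta$, call $g\in G$ a $\tau$-\emph{cocycle} if
$g\tau(g)=1$. The classes of $\tau$-cocycles for the relation
$g\sim xg\tau(x)\inv$ $(x\in G)$ form a set $H^1(\tau,G)$, pointed by the class
of $1$. This is the Galois cohomology of $G$ if $\tau=\sigma$, and its Cartan
cohomology if $\tau=\theta$. Our purpose is to give a simple proof of
\cite[Theorem 1.1]{AT}, in the following explicit form.

\begin{theorem}[Adams--Ta\"ibi]
\label{t:main}
Let $\sigma$ be a real form of a complex reductive group $G$, connected or not,
with Cartan involution $\theta$. There is a canonical bijection of pointed sets
$$
H^1(\sigma,G)\simeq H^1(\theta,G).
$$
Two classes correspond if and only if, as subsets of $G$, they have an element
in common.
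\end{theorem}

Set $c=\sigma\theta$ and $K=G^c$. The earlier proofs identify each side with a
third set. For connected $G$, Adams \cite{adams} uses a Weyl group quotient of
the cohomology of a fundamental Cartan subgroup, following Borovoi
\cite{borovoi}. In general Adams and Ta\"ibi use $H^1(\sigma,K)=H^1(\theta,K)$.
They quote Mostow's Cartan decomposition $G=K\exp(\mathfrak p)$ for
disconnected groups \cite{mostow}. Then, adapting Borel and Serre
\cite[Th\'eor\`eme 6.8]{BS}, they prove that $H^1(\tau,K)\to H^1(\tau,G)$ is
surjective and injective by separating equations in $G$ into their components
in $K$ and $\exp(\mathfrak p)$. The bijectivity of this map is also a case of a
theorem of An, Liu and Wang \cite[Theorem 1.1]{ALW}, which rests on the
conjugacy of maximal compact subgroups and an equivariant product decomposition
of $G$.

We compare the two sides with each other. Cocycles are involutions in the
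cosets $G\sigma$ and $G\theta$ of an extension $E$ of $G$ (Section
\ref{s:prelim}). If $c$ were central in $E$, multiplication by $c$ would be the
required bijection. In general we allow $c$ to be replaced by a conjugate, and
call two involutions \emph{partners} if their product is conjugate to $c$. This
relation is symmetric, so it provides the map and its inverse at once, as soon
as partners exist and are unique up to conjugacy. Each of these facts takes a
few lines (Section \ref{s:main}).

The only property of $G$ which enters is that products of two conjugates of $c$
have unique square roots of the same form. We prove this from the definitions
in Section \ref{s:roots}, with the spectral theorem and a Vandermonde
determinant. No structure theory of reductive groups or of their maximal
compact subgroups is used.

The tools are classical. Extracting a root of the square of a product of two
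involutions is the standard way to construct Cartan involutions of a semisimple
Lie algebra and to prove they are conjugate; see
\cite[Chapter III, \S7]{helgason} and \cite[\S3]{onishchik}. Our observation is
that this device, applied in $E$ instead of the automorphism group, proves all
of Theorem \ref{t:main}. The uniqueness step imitates the familiar proof that
two involutions whose product has odd order are conjugate. The interpolation
argument in Lemma \ref{l:root} goes back to Chevalley. It is also the usual
first step toward the Cartan decomposition, and a form of it appears in
\cite[Section 3]{AT}.

Section \ref{s:K} is not needed for the Theorem. It shows that the same square
roots give the comparison with $K$, including the version with central
invariants which is used in \cite{AT} to study strong real forms.

\section{Preliminaries on Cocycles and Involutions}
\label{s:prelim}

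Fix $G,\sigma,\theta$ as in Theorem \ref{t:main}. Let $\Z/2\Z\times\Z/2\Z$ act
on $G$, the two generators acting by $\sigma$ and $\theta$, and form the
semidirect product $E$. We also write $\sigma,\theta$ for these generators
(even if $\theta$ acts trivially) and $c$ for their product, so that
$$
E=G\sqcup G\sigma\sqcup G\theta\sqcup Gc.
$$
By an \emph{involution} we mean an element $s\in E$ with $s^2=1$. For
$\tau=\sigma$ or $\theta$, and $g,x\in G$, we have
$$
(g\tau)^2=g\tau(g),\qquad x\cdot g\tau\cdot x\inv=xg\tau(x)\inv\cdot\tau.
$$
So $g\mapsto g\tau$ gives the usual identification
\begin{equation}
\label{e:involutions}
H^1(\tau,G)=\{\text{involutions in }G\tau\}/\text{conjugation by }G.
\end{equation}

\begin{definition}
Let $C=\{xcx\inv\mid x\in G\}\subset Gc$, and let
$S=\{ab\mid a,b\in C\}\subset G$.
\end{definition}

Since $c$ commutes with $\sigma$ and $\theta$, both $C$ and $S$ are stable
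under conjugation by $E$. Since $C$ consists of involutions, $S$ is stable
under inversion.

\section{Compact Real Forms and Square Roots}
\label{s:roots}

The next Lemma is the only place where we use that $c$ is a compact real form.

\begin{lemma}
\label{l:root}
Every $p\in S$ has exactly one square root in $S$.
\end{lemma}

\begin{proof}
Realize $G$ as a Zariski closed subgroup of $\GL(n,\C)$, and write $g^*$ for
the conjugate transpose of $g$. After averaging a Hermitian inner product over
the compact group $K=G^c$ we may assume $K\subset U(n)$. Then the holomorphic
homomorphism $g\mapsto (c(g)^*)\inv$ agrees on $K$ with the inclusion of $G$ in
$\GL(n,\C)$. Since $\Lie(K)=\Lie(G)^c$ spans $\Lie(G)$ over $\C$, the two agree
on the identity component $G^0$, and hence on $G=KG^0$. Thus $c(g)\inv=g^*$ for
all $g\in G$, and
$$
xcx\inv\cdot c=xx^*\qquad(x\in G).
$$
Therefore $S$ is the set of $G$-conjugates of the positive definite matrices
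$xx^*$ $(x\in G)$.

In particular any $q\in S$ is diagonalizable with positive eigenvalues. For
$\lambda>0$ its $\lambda$-eigenspace is the $\lambda^2$-eigenspace of $q^2$, so
$q^2$ determines $q$. This proves uniqueness.

For existence we may assume $p=xx^*$. Define positive definite matrices $p^u$
$(u\in\R)$ by the spectral theorem. Suppose $f$ is a polynomial in the matrix
entries which vanishes on $G$. Then $f(p^u)=\sum_{j=1}^m a_j\mu_j^u$ for some
$a_j\in\C$ and distinct $\mu_j>0$. This vanishes for $u=0,\dots,m-1$, so all
the $a_j$ are zero by the Vandermonde determinant. Hence $p^u\in G$ for all
$u\in\R$, and $p^{1/2}=p^{1/4}(p^{1/4})^*$ belongs to $S$.
\end{proof}

Write $\sqrt p$ for this square root. We say $a\in E$ \emph{inverts} $p$ if
$apa\inv=p\inv$.

\begin{lemma}
\label{l:invert}
Suppose $a\in E$ inverts $p\in S$, and let $q=\sqrt p$. Then $a$ inverts $q$,
and $pa=qaq\inv$. In particular $pa$ is $G$-conjugate to $a$.
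\end{lemma}

\begin{proof}
Both $aqa\inv$ and $q\inv$ are square roots of $p\inv$ in $S$, so they are
equal. Therefore $qaq\inv=q^2a=pa$.
\end{proof}

\section{Adams--Ta\"ibi's Theorem}
\label{s:main}

\begin{definition}
Two involutions $s,t\in E$ are \emph{partners} if $st\in C$.
\end{definition}

In this case $ts=(st)\inv=st$, so the relation is symmetric. It is preserved by
simultaneous conjugation.

\begin{proposition}
\label{p:partner}
Every involution $s\in E$ has a partner, and any two partners of $s$ are
$G$-conjugate.
\end{proposition}

\begin{proof}
Let $p=(sc)^2=scs\inv\cdot c\in S$ and $q=\sqrt p$. Both $s$ and $c$ invert
$p$, so by Lemma \ref{l:invert} both invert $q$. Thus $sc$ and $q$ commute and
have the same square, so $t=scq\inv$ is an involution. Finally $st=cq\inv=qc$
lies in $C$, by Lemma \ref{l:invert} applied to $c$ and $q$.

If $t,t'$ are partners of $s$, then $t't=(t's)(st)$ lies in $S$, and is
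inverted by $t$. By Lemma \ref{l:invert}, $t'=(t't)t$ is $G$-conjugate to $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Since $C\subset Gc$, the partners of an involution in $G\sigma$ lie in
$G\theta$, and vice versa. By \eqref{e:involutions} and the Proposition,
passing to a partner defines maps in both directions between $H^1(\sigma,G)$
and $H^1(\theta,G)$. By symmetry they are inverse to each other. The base
points correspond because $\sigma\theta=c$.

If $g$ is a cocycle for both $\sigma$ and $\theta$, then
$g\sigma\cdot g\theta=g\sigma(g)c=c$, so its two classes correspond.
Conversely, partners $s\in G\sigma$ and $t\in G\theta$ may be simultaneously
conjugated by $G$ so that $st=c$. Writing $s=g\sigma$ we then have
$t=sc=g\theta$, so $g$ lies in both classes.
\end{proof}

\begin{remark}
The bijection involves no choices. It is compatible with any homomorphism
respecting the real forms and the Cartan involutions, since such a map takes
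common cocycles to common cocycles. A common cocycle satisfies
$\sigma(g)=g\inv=\theta(g)$, so the common cocycles are precisely the cocycles
in $K$. Hence our bijection is the one constructed in \cite[Section 4]{AT}.
\end{remark}

\begin{example}
Take $G=\GL(n,\C)$, $\sigma(g)=(g^*)\inv$ and $\theta(g)=g$. Then
$H^1(\sigma,G)$ is the set of invertible Hermitian matrices up to congruence,
and $H^1(\theta,G)$ is the set of matrices of square $1$ up to similarity. The
proof of Proposition \ref{p:partner} takes a Hermitian matrix $g$ to its sign
$g(g^2)^{-1/2}$, and the Theorem is Sylvester's law of inertia.
\end{example}

\section{Relation with Cohomology of the Compact Form}
\label{s:K}

Suppose $z\in K$ is central in $G$, and $\tau=\sigma$ or $\theta$. For $L=G$ or
$K$ define $H^1(\tau,L;z)$ in the same way as $H^1(\tau,L)$, with the equation
$g\tau(g)=z$ in place of $g\tau(g)=1$. As in \eqref{e:involutions}, this is the
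set of $L$-conjugacy classes of elements $s\in L\tau$ with $s^2=z$. We recover
the refinement of Theorem \ref{t:main} given in \cite[Section 4]{AT}.

\begin{proposition}
The inclusion of $K$ in $G$ induces bijections
$$
H^1(\sigma,G;z)\longleftarrow H^1(\sigma,K;z)=H^1(\theta,K;z)
\longrightarrow H^1(\theta,G;z).
$$
\end{proposition}

\begin{proof}
The equality holds because $\sigma$ and $\theta$ agree on $K$. Note that $K$
and $K\tau$ are the sets of elements of $G$ and $G\tau$ which commute with $c$.

Suppose $s\in G\tau$ and $s^2=z$. The element $p=scs\inv c\in S$ is inverted by
$c$, and also by $s$, since $s^2$ commutes with $c$. Let $q=\sqrt p$. By Lemma
\ref{l:invert} both $s$ and $c$ invert $q$, and $qc=ycy\inv$ for some $y\in G$.
Now $s\cdot qc\cdot s\inv=q\inv pc=qc$, so $y\inv sy$ commutes with $c$. This
proves surjectivity.

Suppose $s$ and $s'=xsx\inv$ both lie in $K\tau$, where $x\in G$. Then $s'$
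commutes with $c$ and with $a=xcx\inv$, and so with $r=\sqrt{ca}$ by the
uniqueness in Lemma \ref{l:root}. Since $a$ inverts $ca$, Lemma \ref{l:invert}
gives $rar\inv=c$. Therefore $rx$ lies in $K$ and conjugates $s$ to $s'$. This
proves injectivity.
\end{proof}

\end{document}
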